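\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gw}{\mathfrak{w}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
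\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Resolvent limits of Schr\"odinger operators]{Resolvent limits of Schr\"odinger operators\\ and local interactions on closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which self-adjoint operators are limits of Schr\"odinger operators with smooth real potentials. In dimension $d\ge 2$, every self-adjoint operator that commutes with complex conjugation is such a limit in the strong resolvent sense. It is a limit in the norm resolvent sense precisely when it is locally compact. On the line we describe the norm resolvent closure for compactly supported potentials, where a rank condition on the resolvent is the only additional obstruction. In all dimensions we characterize the limits of potentials that concentrate on a given compact set. They include $\delta'$-interactions on Cantor-type sets and on hypersurfaces.
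\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the Schr\"odinger operator
\be\label{eq:S}
-\Delta+V(x)
\ee
in $L^2(\R^d)$, where $V$ is smooth and real-valued. We ask which self-adjoint operators are resolvent limits of operators of this form when no uniform bound is imposed on the potentials.

The question is basic to the theory of singular interactions. A Hamiltonian given by boundary conditions on a thin set $\Sig$ is meant to idealize potentials concentrated near $\Sig$, and one would like to know when it does. For $\delta$-interactions this is well understood, both on discrete sets \cite{aghh} and on hypersurfaces \cite{behl}. The $\delta'$-interaction on the line,
\be\label{eq:dp}
f'(0+)=f'(0-),\qquad f(0+)-f(0-)=\beta f'(0),
\ee
proved more difficult. It is a limit of rank one perturbations \cite{seba}, but it is not among the limits of the scaled potentials $\eps^{-2}V(x/\eps)$, which were found in \cite{GolMan}, \cite{GolHry}. Cheon and Shigehara \cite{cs} obtained \eqref{eq:dp} from three merging $\delta$-interactions. Their construction was made rigorous by Albeverio and Nizhnik \cite{an} and by Exner, Neidhardt and Zagrebnov \cite{enz}, who proved norm resolvent convergence of regular potentials.

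Interactions of this type have since been defined on much larger sets. Hypersurfaces are treated in \cite{bll}. Eckhardt, Kostenko, Malamud and Teschl \cite{ekmt} defined a $\delta'$-interaction on a Cantor-type set by means of the expression
\be\label{eq:tau}
-\frac{d}{dx}\frac{d}{dP(x)}+q(x),\qquad P(x)=x+\nu(x),
\ee
where $d\nu$ is a singular signed measure. They approximated it by Sturm--Liouville operators with smooth, but variable, leading coefficient. Their paper is our starting point.

Each of these approximation results concerns one model. Descriptions of all possible limits are known for some related problems. For nonnegative potentials, the results of Dal Maso and Mosco \cite{dm} show that every limit has the form $-\Delta+\mu$ with a capacitary measure $\mu$, so that the kinetic energy is retained. Camar-Eddine and Seppecher \cite{ces1}, \cite{ces2} varied the leading coefficients instead. They determined the closures of the sets of diffusion and elasticity functionals in three dimensions, and these contain nonlocal forms. On the half-line, Hur \cite{hur} proved that the $m$-functions of Schr\"odinger operators are dense among all Herglotz functions. This identifies limits of spectral data rather than of operators in a fixed space. We are not aware of an earlier description of the closure of \eqref{eq:S} in any dimension.

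Our aim is to give such a description. Two restrictions are evident. Every limit $H$ is {\em real}, that is, it commutes with complex conjugation. Every norm resolvent limit is also {\em locally compact}, that is, $\chi(H-\I)^{-1}$ is compact for all $\chi\in C_c^\infty(\R^d)$. It turns out that for $d\ge2$ there are no others. More precisely, a self-adjoint operator $H$ in $L^2(\R^d)$, $d\ge 2$, is
\begin{itemize}
\item[(A)] a strong resolvent limit of operators \eqref{eq:S} with $V\in C_c^\infty(\R^d)$ if and only if it is real (Corollary~\ref{cor:global});
\item[(B)] a norm resolvent limit of such operators if and only if it is real and $(H-\I)^{-1}-(-\Delta-\I)^{-1}$ is compact (Corollary~\ref{cor:global});
\item[(C)] a norm resolvent limit of essentially self-adjoint operators \eqref{eq:S} with $V\in C^\infty(\R^d)$ if and only if it is real and locally compact (Theorem~\ref{th:all}).
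\end{itemize}
Thus neither the kinetic energy nor locality survives in the limit. For instance, $\sqrt{-\Delta}$, $\Delta^2$ and $+\Delta$ are norm resolvent limits of Schr\"odinger operators. On the line, (B) holds after adding one rank condition (Theorem~\ref{th:line}).

For singular interactions one also wants the potentials to concentrate on $\Sig$. Let $\Sig\subset\R^d$ be compact, and nowhere dense if $d=1$. We prove that $H$ is
\begin{itemize}
\item[(D)] a norm resolvent limit of operators \eqref{eq:S} with supports shrinking to $\Sig$ if and only if it is real, locally compact, equal to $-\Delta$ off $\Sig$, and does not couple separated parts of $\Sig$ (Theorem~\ref{th:zero}).
\end{itemize}
The theorem also covers locally finite unions of disjoint compact sets. In particular, it applies to $\delta'$-interactions on every closed null subset of $\R$ and on compact Lipschitz hypersurfaces.

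Section~\ref{sec:def} introduces local interactions and proves two localization lemmas. Section~\ref{sec:line} treats the line. The main construction for $d\ge2$ is in Section~\ref{sec:sphere}. There a thin spherical well is tuned to be transparent to slowly varying waves, while it guides a wave of very high angular momentum. A weak modulation of the well couples the two, and in the limit the guided wave leaves behind a nonlocal interaction on the sphere. In Section~\ref{sec:sep} we superpose such interactions to obtain all separable potentials. The main results are deduced in Section~\ref{sec:closure} and applied to $\delta'$-interactions in Section~\ref{sec:dp}.

Our arguments give no rate of convergence, and the approximating operators are in general not uniformly bounded from below. The latter cannot be avoided. For \eqref{eq:tau} with $q=0$ and compactly supported $d\nu$, a uniformly semibounded approximation exists exactly when $d\nu\ge0$ (Theorem~\ref{th:stable}).

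\section{Hamiltonians with local interactions}\label{sec:def}

\subsection{Resolvent convergence}

Let $H_0=-\Delta$ with domain $W^{2,2}(\R^d)$. All potentials are real-valued. We write $f\otimes g=(\,\cdot\,,g)f$, and ``near $\Sig$'' means ``in a neighborhood of $\Sig$''. For self-adjoint operators we set $R_A(z)=(A-z)^{-1}$, $R_0=R_{H_0}$ and
\[
\dist(A,B)=\|R_A(\I)-R_B(\I)\|.
\]
For such operators, $A_n\to A$ denotes convergence in this metric, which is norm resolvent convergence. Given an open set $U\subseteq\R^d$, let $\cS(U)$ be the closure of
\[
\{H_0+V:\ V\in C_c^\infty(U)\}
\]
in the set of self-adjoint operators. We use the following standard facts; see \cite[Section VIII.7]{rs} and \cite[Section VI.3]{kato}.
\begin{itemize}
\item[(R1)] If $E\in\R$ is not an eigenvalue of $A$, then $R_A(\I)=\varphi_E((A-E)^{-1})$ with the bounded continuous function $\varphi_E(\lambda)=\lambda/(1+(E-\I)\lambda)$. Hence norm convergence of the resolvents at a common real regular point implies $A_n\to A$.
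\item[(R2)] If $A_n\to A$ and $W$ is bounded and self-adjoint, then $A_n+W\to A+W$.
\item[(R3)] Let $\gw_n$, $\gw$ be symmetric forms given by compact operators from $W^{1,2}$ to $W^{-1,2}$. If $\gw_n\to\gw$ in norm, then the form sums satisfy $H_0+\gw_n\to H_0+\gw$. This applies to $\gw_n=\tau^*B_n\tau$ if $\tau$ maps $W^{1,2}$ compactly into a Hilbert space and the bounded self-adjoint operators $B_n$ converge weakly. The same holds for Dirichlet Laplacians.
\end{itemize}

Let $\Sp$ be the unit sphere. The trace $f\mapsto f(c+r\,\cdot\,)$ is compact from $W^{1,2}(\R^d)$ to $L^2(\Sp)$ and depends continuously on $r>0$ in the operator norm. By (R3), $\cS(U)$ therefore contains $H_0+V$ for bounded $V$ with compact support in $U$. If $\Sp\subset U$, it also contains the operators $H_0+V+a\delta_\Sp$ with real $a\in L^\infty(\Sp)$.

\subsection{Local interactions}

Let $\Sig\subseteq\R^d$ be closed and let $q\in L^\infty_\loc(\R^d)$. Denote by $\cX(\Sig)$ the set of real $\chi\in C_c^\infty(\R^d)$ with $\nabla\chi=0$ near $\Sig$.

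\begin{definition}\label{def:local}
A self-adjoint operator $H$ in $L^2(\R^d)$ has a {\em local interaction on $\Sig$} with background $q$ if the following conditions hold:
\begin{itemize}
\item[(L1)] $H$ extends $-\Delta+q$ defined on $C_c^\infty(\Sig^c)$.
\item[(L2)] If $\chi\in\cX(\Sig)$ and $f\in\dom H$, then $\chi f\in\dom H$ and
\[
H(\chi f)=\chi Hf-[\Delta,\chi]f,\qquad [\Delta,\chi]f=2\nabla\chi\cdot\nabla f+(\Delta\chi)f.
\]
\end{itemize}
If no background is mentioned, then $q=0$. We call $H$ {\em proper} if the compactly supported elements of $\dom H$ form a core.
\end{definition}

By duality, (L1) gives $Hf=-\Delta f+qf$ on $\Sig^c$ for all $f\in\dom H$. Hence $f\in W^{2,2}_\loc(\Sig^c)$, and (L2) makes sense. If $|\Sig|=0$, the formula in (L2) is automatic, and (L2) only says that the boundary conditions do not couple separated parts of $\Sig$. Both conditions persist when $\Sig$ is enlarged. Properness means that no boundary condition at infinity is involved. We will often use the interior estimate
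\be\label{eq:cacc}
\|[\Delta,\chi]f\|^2\le C_{\chi,O}\|f\|_{L^2(O)}\big(\|f\|_{L^2(O)}+\|\Delta f\|_{L^2(O)}\big),
\ee
valid for every open set $O\supset\supp\nabla\chi$.

\begin{example}[$\delta'$-interaction on a subset of the line]\label{ex:cantor}
Let $d\nu$ be a locally finite singular signed measure on $\R$, with support $\Sig$, and let $P(x)=x+\nu(x)$. The maximal operator $H$ associated with \eqref{eq:tau} acts by $Hf=-(f^{[1]})'+qf$, where $df=f^{[1]}dP$ and $f^{[1]}$ is locally absolutely continuous. Assume that $H$ is self-adjoint. This is always so for bounded $q$, and it implies that $H$ is proper \cite[Section 3]{ekmt}. Since $(\chi f)^{[1]}=\chi f^{[1]}+\chi'f$ for $\chi\in\cX(\Sig)$, the operator $H$ has a local interaction on $\Sig$. Its resolvent has the kernel
\be\label{eq:green}
u(\min\{x,y\})\,v(\max\{x,y\}),
\ee
where $u$ and $v$ are locally bounded solutions which are square integrable near $-\infty$ and $+\infty$, respectively \cite[Section 8]{measureSL}. Thus $H$ is locally compact. It is clearly real.
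\end{example}

\begin{example}[$\delta'$-interaction on a hypersurface]\label{ex:surface}
Let $\Sig$ be the boundary of a bounded Lipschitz domain and let $\beta^{-1}\in L^\infty(\Sig)$ be real. Denote by $f_\pm$ the two traces of $f\in W^{1,2}(\Sig^c)$. The form
\[
\int_{\Sig^c}|\nabla f|^2dx+\int_\Sig\beta^{-1}|f_+-f_-|^2dS
\]
is closed and lower semibounded on $W^{1,2}(\Sig^c)$; cf.\ \cite{bll}. The associated operator is real, has a local interaction on $\Sig$, and is locally compact by the Rellich theorem.
\end{example}

For a compact set $K$, let $\cD_K$ be the space of functions in $W^{2,2}(\R^d)$ that vanish near $K$.

\begin{lemma}\label{lem:compact}
Let $H$ have a local interaction on a compact set $\Sig$. Then $H$ is proper. If $H$ is locally compact, then $R_H(\I)-R_0(\I)$ is compact.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ be real and equal to $1$ near $\Sig$. For $f\in\dom H$, the function $(1-\chi)f$ and its Laplacian are square integrable. So it lies in $\cD_\Sig$ and is a $W^{2,2}$-limit of functions in $C_c^\infty(\Sig^c)$. This proves the first claim. Applying $H_0-\I$ to this function gives
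\[
R_H(\I)-R_0(\I)=\chi R_H(\I)-R_0(\I)\chi+R_0(\I)[\Delta,\chi]R_H(\I).
\]
By \eqref{eq:cacc}, $[\Delta,\chi]R_H(\I)$ is a bounded operator into $L^2(\supp\chi)$. Hence all three terms are compact.
\end{proof}

\subsection{Localization}

A {\em piece} of $\Sig$ is a compact subset $K$ such that $\Sig\setminus K$ is closed. A {\em cutoff} for $K$ is a real function $\eta\in C_c^\infty(\R^d)$ with $\eta=1$ near $K$ and $\supp\eta\cap\Sig=K$. If $H$ has a local interaction on $\Sig$ with background $q$, we isolate the interaction on $K$ by setting
\be\label{eq:HK}
H^K(\eta f+g)=(H-q)(\eta f)-\Delta g,\qquad f\in\dom H,\quad g\in\cD_K.
\ee

\begin{lemma}\label{lem:loc}
The operator $H^K$ is self-adjoint, independent of $\eta$, and has a local interaction on $K$. It is real, or locally compact, if $H$ is. For fixed $\Sig$ and $q$, $H_n\to H$ implies $H_n^K\to H^K$.
\end{lemma}

\begin{proof}
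By (L1), $H-q=-\Delta$ on $W^{2,2}$-functions with compact support in $\Sig^c$. Hence \eqref{eq:HK} is well defined and does not depend on $\eta$. Let $\tilde\eta$ be a cutoff equal to $1$ near $\supp\eta$. When $\eta f$ is paired with $g\in\cD_K$, we may replace $g$ by $\tilde\eta g\in\dom H$. Thus $H^K$ is symmetric. If $\chi\in\cX(K)$, then $\chi\tilde\eta\in\cX(\Sig)$, which gives (L2) for $H^K$. Condition (L1) and reality are clear.

Choose $\eta$ such that $\zeta=(1-\eta^2)^{1/2}$ is smooth, and put
\begin{align*}
X(z)&=\eta R_H(z)\eta+\zeta R_0(z)\zeta,\\
Z(z)&=\big(q\eta+[\Delta,\eta]\big)R_H(z)\eta+[\Delta,\zeta]R_0(z)\zeta.
\end{align*}
Then $(H^K-z)X(z)=1-Z(z)$. By \eqref{eq:cacc}, $\|Z(\pm\I\lambda)\|\le C\lambda^{-1/2}$ for $\lambda\ge1$, with $C$ independent of $H$. For $z=\pm\I\lambda$ and large $\lambda$, the operator $H^K-z$ is therefore onto. So $H^K$ is self-adjoint and $R_{H^K}(z)=X(z)(1-Z(z))^{-1}$. This formula proves the claim on local compactness.

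Finally, $f=(R_{H_n}(z)-R_H(z))g$ solves $-\Delta f=(z-q)f$ on $\Sig^c$. By \eqref{eq:cacc}, both $X(z)$ and $Z(z)$ depend continuously on $H$, and hence so does $H^K$.
\end{proof}

The next lemma shows that the pieces can be approximated one at a time.

\begin{lemma}\label{lem:glue}
Let $\Sig$ be the union of a locally finite family of disjoint compact sets $K_j$. Let $H$ be proper and have a local interaction on $\Sig$ with background $q$. For every $\eps\in(0,1)$ there are $\eps_j>0$ with the following property. If $V_j\in C_c^\infty(\R^d)$, $\supp V_j\subseteq K_j$ and $\dist(H_0+V_j,H^{K_j})\le\eps_j$, then
\[
A=-\Delta+q+\sum\nolimits_jV_j
\]
is essentially self-adjoint on $C_c^\infty(\R^d)$, and $\dist(\overline A,H)\le\eps$.
\end{lemma}

\begin{proof}
Choose cutoffs $\eta_j$ for $K_j$ with disjoint and locally finite supports. Let $f\in\dom H$ have compact support and set $g=(H-\I)f$. Put
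\begin{align*}
g_j&=(H^{K_j}-\I)\eta_jf=\eta_j(g-qf)-[\Delta,\eta_j]f,\\
u_j&=\big(R_{H_0+V_j}(\I)-R_{H^{K_j}}(\I)\big)g_j,\qquad \tilde f=f+\sum\nolimits_j\eta_ju_j.
\end{align*}
The sum is finite. By \eqref{eq:cacc}, $\|u_j\|\le C_j\eps_j\|g\|$ with $C_j$ independent of $V_j$ and $f$. Moreover, $-\Delta u_j=\I u_j$ off $K_j$, and $\tilde f=R_{H_0+V_j}(\I)g_j$ near $K_j$. Thus $\tilde f$ is a compactly supported function in $W^{2,2}(\R^d)$. It lies in $\dom\overline A$, and
\[
(\overline A-\I)\tilde f=g+Zg,\qquad Zg=\sum\nolimits_j\big(q\eta_j-[\Delta,\eta_j]\big)u_j .
\]
Using \eqref{eq:cacc} again, choose the $\eps_j$ so small that $\|Zg\|+\|\tilde f-f\|\le\eps\|g\|$.

Since $H$ is proper, $g$ ranges over a dense subspace. The linear map $Z$ extends to an operator of norm less than one, so $\overline A-\I$ has dense range. As $\overline A$ is real and symmetric, it is self-adjoint. Finally,
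\[
R_{\overline A}(\I)g-R_H(\I)g=\tilde f-f-R_{\overline A}(\I)Zg,
\]
and the norm of the right-hand side is at most $\eps\|g\|$.
\end{proof}

\section{Schr\"odinger operators on the line}\label{sec:line}

In this section $d=1$. Let $Q_c$ be the operator of multiplication by $\one_{(-\infty,c)}$, and let $G_{u,v}$ be the integral operator with kernel \eqref{eq:green}. The resolvent of a Schr\"odinger operator has this form, with
\be\label{eq:wr}
u'v-uv'=1.
\ee
Conversely, let $u$, $v$ be smooth real functions satisfying \eqref{eq:wr}. Then $\xi=v+\I u$ has no zeros and $\xi''/\xi$ is real. Hence $u$ and $v$ solve $-y''+Vy=Ey$ with $V=E+\xi''/\xi$. We first show that the constraint \eqref{eq:wr} is lost in $L^2$-limits.

\begin{lemma}\label{lem:wind}
Let $u,v\in L^2(a,b)$ be real functions on a bounded interval which are smooth and satisfy \eqref{eq:wr} near $a$ and $b$. Then $(u,v)$ is an $L^2$-limit of smooth real pairs which satisfy \eqref{eq:wr} on $[a,b]$ and coincide with $(u,v)$ near $a$ and $b$.
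\end{lemma}

\begin{proof}
For $\xi=v+\I u$, condition \eqref{eq:wr} reads $\im(\overline\xi\xi')=1$. This means that $\xi=(\vartheta')^{-1/2}e^{\I\vartheta}$ with $\vartheta'>0$. We keep $\xi$ on two closed end intervals where it has this form. In between, we approximate it by a step function $\xi_1$ without zeros. Let $M$ be a bound for $|\xi_1|$ and for $|\xi|$ on the end intervals.

Split the middle part into short intervals on which $\xi_1=r_je^{\I\alpha_j}$ is constant. In their interiors choose closed intervals $I_j\ni x_j$ which fill all but a set of small measure. On $I_j$ put
\[
\vartheta(x)=\alpha_j+2\pi n_j+r_j^{-2}(x-x_j),\qquad n_j\in\Z.
\]
On the end intervals let $\vartheta$ be a continuous argument of $\xi$. Suppose that the $n_j$, and then the branch on the last interval, increase fast enough. Then $\vartheta$ extends to a smooth function on $[a,b]$ with $\vartheta'\ge(2M)^{-2}$. The function $(\vartheta')^{-1/2}e^{\I\vartheta}$ is bounded by $2M$. On the $I_j$ it is uniformly close to $\xi_1$, provided that these intervals are short.
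\end{proof}

\begin{theorem}\label{th:line}
A self-adjoint operator $H$ in $L^2(\R)$ belongs to $\cS(\R)$ if and only if it is real, $R_H(\I)-R_0(\I)$ is compact, and
\be\label{eq:rank}
\rank\,[Q_c,R_H(\I)]\le2\qquad\text{for all } c\in\R.
\ee
If such an operator satisfies {\rm(L1)} for a compact set $\Sig$ and $q=0$, then $H\in\cS(U)$ for every open set $U\supset\Sig$.
\end{theorem}

\begin{proof}
The three conditions hold for Schr\"odinger operators with compactly supported potentials and pass to limits.

For the converse, note that the essential spectrum of $H$ is $[0,\infty)$. Fix a regular point $E=-\kappa^2$, $\kappa>0$, and put $G=R_H(E)$, $G^0=R_0(E)$. By (R1), it suffices to approximate $G$ in norm by operators $R_{H_0+V}(E)$. Set $G_c=Q_cG(1-Q_c)$ and define $G^0_c$ in the same way. Since $1-(E-\I)R_H(\I)$ is the inverse of $1+(E-\I)G$, the commutator $[Q_c,G]=G_c-G_c^*$ has the same rank as the one in \eqref{eq:rank}. Thus $\rank G_c\le1$.

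{\em Step 1: Decomposition.} Since $G-G^0$ is compact, $Q_cG(1-Q_{c'})$ is norm continuous in $(c,c')$, and $\|G_c-G_c^0\|\to0$ as $|c|\to\infty$. The norm of $G^0_c$ is a positive constant. Hence $F=\{c: G_c=0\}$ is compact.

The operator $G$ commutes with $Q_c$ for $c\in F$. It therefore commutes with $\one_J$ for every component $J$ of $\R\setminus F$, and with $\one_F$. It follows that the compact operator $\one_FG$ commutes with every $Q_c$. Such an operator is a multiplication operator and hence zero. As $G$ has dense range, $|F|=0$.

{\em Step 2: The kernel on a component $J$.} By continuity, there is an increasing sequence $(c_n)_{n\in\Z}$ in $J$, tending to the endpoints, such that $Q_{c_n}G(1-Q_{c_{n+1}})\ne0$. Write $G_{c_n}=u_n\otimes v_n$ with real functions supported in $J$. Then
\[
u_n\otimes(1-Q_{c_{n+1}})v_n=Q_{c_n}u_{n+1}\otimes v_{n+1}\neq0.
\]
After successive rescaling, $u_{n+1}$ extends $u_n$ and $v_n$ extends $v_{n+1}$. We obtain real functions $u$, $v$ on $J$ such that
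\be\label{eq:Gc}
G_c=Q_cu\otimes(1-Q_c)v
\ee
for $c=c_n$. For $c_n<c<c_{n+1}$, the two sides of \eqref{eq:Gc} agree after multiplication by $Q_{c_n}$ from the left, and also after multiplication by $1-Q_{c_{n+1}}$ from the right. Both sides have rank one and their common corner is nonzero. So \eqref{eq:Gc} holds for all $c\in J$.

For a compact interval $I\subset J$, the operator $\one_I(G-G_{u,v})\one_I$ is compact and commutes with all $Q_c$, so it vanishes. Hence $G$ has the kernel \eqref{eq:green} on $J\times J$.

{\em Step 3: The behavior at infinity.} Let $J$ be unbounded from above and let $c\in J$ be large. On $(c,\infty)$, replace $v$ by its orthogonal projection $te^{-\kappa x}$ onto $e^{-\kappa x}\in L^2(c,\infty)$. Multiplication from the right by this projection leaves $G_c^0$ unchanged. Therefore $G_c$ changes by at most $\|G_c-G_c^0\|$, and $t\ne0$ for large $c$. Also replace $u$ on $(c,\infty)$ by $e^{\kappa x}/(2\kappa t)$. This turns $(1-Q_c)G(1-Q_c)$ into $(1-Q_c)G^0(1-Q_c)$.

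The total change of $G$ is compact, and it tends to zero as $c\to\infty$. We do the same at $-\infty$ and keep the notation $G$, $u$, $v$. Now $u$ and $v$ solve $-y''=Ey$ and satisfy \eqref{eq:wr} outside a bounded set.

{\em Step 4: Joining the components.} Set $u=v=0$ on the closed $\eps$-neighborhood $F_\eps$ of $F$. Since $|F_\eps|\to0$, local compactness shows that the change of $G$ tends to zero with $\eps$. Only finitely many components $J_1<\dots<J_n$ are not contained in $F_\eps$. On $J_k$ replace $(u,v)$ by $(s^{-k}u,s^kv)$, which does not affect the kernel on $J_k\times J_k$.

We now have functions on $\R$ with $u\in L^2(-\infty,c)$ and $v\in L^2(c,\infty)$ for all $c$. For $k<l$, the block of $G_{u,v}$ on $J_k\times J_l$ is $O(s^{l-k})$. Hence $G_{u,v}\to G$ as $s\to0$.

{\em Step 5: Smoothing.} Apply Lemma~\ref{lem:wind} on a large interval $[a,b]$ to obtain a pair $(\tilde u,\tilde v)$. Then $G_{\tilde u,\tilde v}=R_{H_0+V}(E)$ for some $V\in C_c^\infty(a,b)$. The Hilbert--Schmidt norm of $G_{\tilde u,\tilde v}-G_{u,v}$ is at most
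\[
2\|\tilde u-u\|\,\|\tilde v\|_{L^2(a,\infty)}+2\|u\|_{L^2(-\infty,b)}\|\tilde v-v\|,
\]
which can be made arbitrarily small. Thus $H\in\cS(\R)$.

Finally, assume (L1) and let $I\subset\Sig^c$ be a bounded open interval. The range of the symmetric operator $\one_I(G-G^0)\one_I$ consists of solutions of $-y''=Ey$. For $x<y$ in $I$, the kernel of $G$ therefore solves this equation in each variable, and its derivative has the usual jump on the diagonal. In particular, it is analytic and not identically zero for $x<y$, so $I\cap F=\emptyset$. It follows that on $\Sig^c$ the functions $u$, $v$ of Step 2 solve $-y''=Ey$ and satisfy \eqref{eq:wr}.

So Step 3 can be omitted, and in Step 4 we may take $F_\eps\subset U$. In Step 5 we apply Lemma~\ref{lem:wind} on finitely many disjoint compact intervals in $U$ whose interiors cover $\Sig\cup F_\eps$. Then $V\in C_c^\infty(U)$.
\end{proof}

\begin{corollary}\label{cor:line}
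Let $\Sig\subset\R$ be compact and nowhere dense. If $H$ is real, locally compact, and has a local interaction on $\Sig$, then $H\in\cS(U)$ for every open set $U\supset\Sig$.
\end{corollary}

\begin{proof}
In view of Lemma~\ref{lem:compact}, only \eqref{eq:rank} needs to be checked. Let $c\notin\Sig$ and $f,g\in\dom H$. Choose $\chi\in\cX(\Sig)$ supported in $(-\infty,c)$ and equal to $1$ near $\Sig\cap(-\infty,c)$. By (L2), $\chi f$ does not contribute to the left-hand side of
\[
(Q_cHf,g)-(Q_cf,Hg)=f(c)\overline{g'(c)}-f'(c)\overline{g(c)}.
\]
For $(1-\chi)f$ this identity follows by integration by parts, so it holds for $f$. Taking $f=R_H(\I)f_1$ and $g=R_H(-\I)g_1$ gives \eqref{eq:rank} for $c\notin\Sig$. These points are dense, and a bound on the rank is preserved under strong limits.
\end{proof}

\begin{remark}
Fast winding of the angle, as in Lemma~\ref{lem:wind}, is also the idea behind Hur's theorem \cite{hur}, which is proved in the language of canonical systems. Condition \eqref{eq:rank} is necessary even for strong resolvent convergence. For $H=H_0^2$ the rank equals $4$, so statement (A) of the introduction fails on the line.
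\end{remark}

\section{Nonlocal interactions on a sphere}\label{sec:sphere}

In this section and the next one, $d\ge2$. Let $\tau$ be the trace on $\Sp$. Denote by $\Pi_m$ the orthogonal projection in $L^2(\Sp)$ onto the spherical harmonics of degree $m$, and put $\kappa_m=m+(d-2)/2$.

\subsection{A transparent well}

For $0<\eps<1/2$ let $v_\eps=-\pi^2\eps^{-2}\one_{(-\eps,\eps)}$, and let $v_0=0$. This well has a resonance at zero energy, which makes it transparent in the limit; cf.\ \cite{GolMan}, \cite{GolHry}. On the annulus $\Omega=\{e^{-1}<|x|<e\}$ consider the Dirichlet realization
\[
D_\eps=-\Delta+|x|^{-2}v_\eps(\log|x|).
\]
If $D_\eps$ is invertible, it is an isomorphism from $W^{1,2}_0(\Omega)$ to $W^{-1,2}(\Omega)$, and we set
\[
\gamma_\eps=D_\eps^{-1}\tau^*:L^2(\Sp)\to L^2(\Omega),\qquad M_\eps=\tau D_\eps^{-1}\tau^*:L^2(\Sp)\to L^2(\Sp).
\]
The next lemma shows that the well can produce a large term in $M_\eps$ while remaining invisible in $D_\eps^{-1}$.

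\begin{lemma}\label{lem:well}
There are constants $c_0,\delta_0>0$ and an infinite set $\cK\subseteq\N$ with the following property. For every real $\delta$ with $0<|\delta|\le\delta_0$ there is a sequence $\eps_k\to0$, $k\in\cK$, such that for all large $k$ the operator $D_{\eps_k}$ is invertible and
\be\label{eq:M}
\|M_{\eps_k}+c_0\delta^{-1}\Pi_k\|\le3c_0+1.
\ee
Moreover, $\|D_{\eps_k}^{-1}-D_0^{-1}\|\to0$ and $\|\gamma_{\eps_k}+\gamma_0\|\to0$.
\end{lemma}

\begin{proof}
Let $T_\eps=-d^2/ds^2+v_\eps$ on $(-1,1)$ with Dirichlet conditions, and let $g_\eps(s,s';\kappa)$ be the kernel of $(T_\eps+\kappa^2)^{-1}$. The map $f\mapsto e^{ds/2}f(e^s\omega)$ is unitary from $L^2(\Omega)$ onto $L^2((-1,1)\times\Sp)$. On the harmonics of degree $m$ it turns $D_\eps$ into $e^{-s}(T_\eps+\kappa_m^2)e^{-s}$. On this subspace $D_\eps^{-1}$, $\gamma_\eps$ and $M_\eps$ are therefore given by
\be\label{eq:sectors}
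e^s(T_\eps+\kappa_m^2)^{-1}e^s,\qquad e^sg_\eps(s,0;\kappa_m),\qquad g_\eps(0,0;\kappa_m).
\ee

{\em Step 1: Fixed $\kappa\ge0$.} In the well, the solutions of $(T_\eps+\kappa^2)y=0$ oscillate with frequency $(\pi^2\eps^{-2}-\kappa^2)^{1/2}=\pi/\eps+O(\eps)$. Hence the transfer matrix across each half of the well is $-1+O(\eps)$. The normalized solutions vanishing at $\pm1$ stay uniformly bounded. They converge to the free ones for $s\ne0$, and to their negatives at $s=0$. Their Wronskian converges to the free one. Consequently, $g_\eps(\,\cdot\,,\cdot\,;\kappa)$ is uniformly bounded for small $\eps$, and for $s,s'\ne0$,
\be\label{eq:fixed}
\begin{gathered}
g_\eps(s,s';\kappa)\to g_0(s,s';\kappa),\qquad g_\eps(s,0;\kappa)\to-g_0(s,0;\kappa),\\
g_\eps(0,0;\kappa)\to g_0(0,0;\kappa).
\end{gathered}
\ee

{\em Step 2: The negative spectrum of $T_\eps$.} Let $\lambda_{j,\eps}$ and $w_{j,\eps}$, $j\ge1$, be the eigenvalues and the real normalized eigenfunctions. The zero energy solution which equals $s+1$ to the left of the well runs through one full period in the well. It equals $s+1-2\eps$ to the right of it. So it has exactly two zeros in $(-1,1]$, both inside the well, and $\lambda_{2,\eps}<0<\lambda_{3,\eps}$.

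The operator $-d^2/ds^2-\pi^2\one_{(-1,1)}$ in $L^2(\R)$ has two eigenvalues $-\mu_1^2<-\mu_2^2$, with $\mu_j>0$. Their normalized eigenfunctions $w_1>0$ and $w_2$ decay exponentially. Cutting off $\eps^{-1/2}w_j(s/\eps)$ near $s=\pm1$ gives approximate eigenfunctions of $T_\eps$ with exponentially small errors. Hence
\be\label{eq:deep}
\lambda_{j,\eps}=-\mu_j^2\eps^{-2}+o(1)\quad(j=1,2),\qquad \eps\, w_{1,\eps}(0)^2\to w_1(0)^2 .
\ee
For the last relation, note that the rescaled eigenfunctions converge in $L^2$ and are multiples of a cosine in the well. By parity, $w_{2,\eps}(0)=0$.

{\em Step 3: Tuning.} Put
\[
\theta=\frac{\mu_2}{\mu_1}\in(0,1),\qquad \delta_0=\frac14\min\{\theta,1-\theta\}\le\frac18,\qquad c_0=\frac{w_1(0)^2}{2\mu_1}.
\]
Let $\cK$ consist of all $k\in\N$ such that $\theta\kappa_k$ has distance at least $2\delta_0$ from $\kappa_0+\Z$. Since $\theta\kappa_{k+1}-\theta\kappa_k=\theta$, this set contains one of any two consecutive positive integers.

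Define $\eps=\eps_k$ by $\mu_1/\eps=\kappa_k+\delta$. Then $|\kappa_m-\mu_j/\eps|\ge|\delta|$ for all $m$ and $j=1,2$. By \eqref{eq:deep}, for large $k$,
\be\label{eq:gap}
|\kappa_m^2+\lambda_{j,\eps}|^{-1}\le C_\delta\,\eps,\qquad m\ge0,\quad j=1,2.
\ee
In particular, $\|(T_\eps+\kappa_m^2)^{-1}\|\le C_\delta\eps+\kappa_m^{-2}$ for $m\ge1$. This controls all large $m$ uniformly, while \eqref{eq:fixed} applies to each fixed $m$. Thus $D_\eps$ is invertible and $\|D_\eps^{-1}-D_0^{-1}\|\to0$.

{\em Step 4: The traces.} The eigenfunction expansion gives
\be\label{eq:split}
g_\eps(0,0;\kappa)=\frac{w_{1,\eps}(0)^2}{\kappa^2+\lambda_{1,\eps}}+g_\eps^+(\kappa),\qquad
g_\eps^+(\kappa)=\sum_{j\ge3}\frac{w_{j,\eps}(0)^2}{\kappa^2+\lambda_{j,\eps}}.
\ee
For $\kappa=0$ the first term is $O(\eps)$, so $g_\eps^+(0)\to g_0(0,0;0)=1/2$. By monotonicity, $0\le g_\eps^+(\kappa)\le1$ for all $\kappa$ once $\eps$ is small. Together with \eqref{eq:deep} and \eqref{eq:gap}, this yields
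\[
\|g_\eps(\,\cdot\,,0;\kappa_m)\|^2=\sum_j\frac{w_{j,\eps}(0)^2}{(\kappa_m^2+\lambda_{j,\eps})^2}\le C_\delta'\,\eps+\kappa_m^{-2},\qquad m\ge1.
\]
As before, \eqref{eq:fixed} now gives $\|\gamma_\eps+\gamma_0\|\to0$.

It remains to consider the first term in \eqref{eq:split} at $\kappa=\kappa_m$. For $m=k$ its denominator is $-\delta(2\mu_1/\eps-\delta)+o(1)$, so the term tends to $-c_0/\delta$. For $m\ne k$ the denominator has modulus at least $\frac78\mu_1/\eps-o(1)$, so the term is bounded by $3c_0$ for large $k$. By \eqref{eq:sectors}, this proves \eqref{eq:M}.
\end{proof}

\subsection{Coupling to the guided wave}

We now add a rapidly oscillating $\delta$-interaction on $\Sp$, which converts slowly varying functions into harmonics of degree $k$. The same device is known in optics as a grating coupler.

\begin{proposition}\label{prop:sphere}
There are constants $C,t_0>0$ and a bounded real self-adjoint operator $B$ in $L^2(\Sp)$ with
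\be\label{eq:B}
(B\one,\one)>0,\qquad Bf=0\quad\text{for all odd } f,
\ee
such that the following holds. For every real $\phi\in L^\infty(\Sp)$ with $|\phi|\le1$ and every $t\in[-t_0,t_0]$, there is a bounded self-adjoint operator $B'$ such that
\[
\|B'-t\phi B\phi\|\le C|t|^{4/3}
\]
and $H_0+\tau^*B'\tau\in\cS(U)$ for every open set $U\supset\Sp$.
\end{proposition}

\begin{proof}
{\em Step 1: The operator $B$.} Let $n=\rank\Pi_k$. Let $Z$ be a combination of a real orthonormal basis of $\ran\Pi_k$ with independent standard Gaussian coefficients. By the addition theorem, $Z(\omega)$ has variance $n/|\Sp|$ for each $\omega$. So the expectation of $\|Z\|_{L^1}$ is $c_1\sqrt n$ with $c_1=(2|\Sp|/\pi)^{1/2}$, and that of $\|Z\|_{L^2}$ is at most $\sqrt n$. Hence there is a real $Z_k\in\ran\Pi_k$ with $\|Z_k\|_{L^2}=1$ and $\|Z_k\|_{L^1}\ge c_1$. In particular, $\|\Pi_k\sgn Z_k\|\ge c_1$.

Pass to a subsequence of $\cK$ along which $k$ has fixed parity and $\sgn Z_k$ has a weak-$*$ limit $Y$ in $L^\infty(\Sp)$. Put $Y_k=(\sgn Z_k-Y)/2$. Then $|Y_k|\le1$, $Y_k\to0$ in the weak-$*$ sense, and $Y_k(-\omega)=(-1)^kY_k(\omega)$. Since $\Pi_kY\to0$, we have $\liminf\|\Pi_kY_k\|\ge c_1/2$.

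Along a further subsequence, the operators $f\mapsto Y_k\Pi_k(Y_kf)$ converge weakly to a real self-adjoint operator $B$. Then $(B\one,\one)\ge c_1^2/4$. If $f$ is odd, then $Y_kf$ has parity $(-1)^{k+1}$, so $\Pi_k(Y_kf)=0$. This proves \eqref{eq:B}. From now on $k$ runs through this subsequence.

{\em Step 2: The effective interaction.} We may assume that $t\ne0$ is small. Apply Lemma~\ref{lem:well} with the real cube root $\delta=t^{1/3}$, and write $\eps=\eps_k$. Put
\[
a_k=(\delta t/c_0)^{1/2}\phi Y_k,\qquad N_k=M_\eps-M_0,\qquad B_k=a_k(1+N_ka_k)^{-1}.
\]
The following estimates hold for all large $k$, with constants independent of $t$ and $\phi$. We have $\|a_k\|=O(|t|^{2/3})$. By \eqref{eq:M}, $N_k=-c_0\delta^{-1}\Pi_k+O(1)$, so $\|N_k\|=O(|t|^{-1/3})$. Thus $B_k$ is well defined and self-adjoint for small $t$, and the Neumann series gives
\be\label{eq:Bk}
B_k=a_k-a_kN_ka_k+O(|t|^{4/3})=a_k+t\,\phi Y_k\Pi_kY_k\phi+O(|t|^{4/3}).
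\ee
The multiplication operators $a_k$ tend to zero weakly. Hence, along a subsequence, $B_k$ converges weakly to an operator $B'$ with $\|B'-t\phi B\phi\|\le C|t|^{4/3}$.

{\em Step 3: Convergence.} For small $t$, the operators $M_\eps a_k$, $M_0B_k$ and $M_0B'$ have norm at most $1/2$. The resolvent identity gives
\begin{align*}
(D_\eps+\tau^*a_k\tau)^{-1}&=D_\eps^{-1}-\gamma_\eps\,a_k(1+M_\eps a_k)^{-1}\gamma_\eps^*,\\
(D_0+\tau^*B_k\tau)^{-1}&=D_0^{-1}-\gamma_0\,B_k(1+M_0B_k)^{-1}\gamma_0^*.
\end{align*}
The two middle factors are equal, because $(1+M_0B_k)(1+N_ka_k)=1+M_\eps a_k$. They are also uniformly bounded. By Lemma~\ref{lem:well}, the difference of the two inverses tends to zero in norm. By (R3), $D_0+\tau^*B_k\tau\to D_0+\tau^*B'\tau$, and zero is a regular point of this limit. Therefore
\[
D_\eps+\tau^*a_k\tau\to D_0+\tau^*B'\tau .
\]

Form the orthogonal sums with the Dirichlet Laplacian on $\R^d\setminus\overline\Omega$. The resulting operators have local interactions on $K\cup\partial\Omega$, where $K=\{|\log|x||\le1/2\}$. Lemma~\ref{lem:loc}, applied to the piece $K$, removes the Dirichlet conditions and shows that
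\[
H_0+|x|^{-2}v_\eps(\log|x|)+a_k\delta_\Sp\to H_0+\tau^*B'\tau .
\]
For large $k$, the operators on the left belong to $\cS(U)$.
\end{proof}

\section{Approximation of separable potentials}\label{sec:sep}

All that we know about $B$ is \eqref{eq:B}. This is enough to generate every real finite rank perturbation.

\begin{theorem}\label{th:sep}
Let $d\ge2$ and let $U\subseteq\R^d$ be open and connected. If $W$ is a real self-adjoint operator of finite rank with $\ran W\subset C_c^\infty(U)$, then $H_0+W\in\cS(U)$.
\end{theorem}

\begin{proof}
Let $\cW$ be the set of bounded self-adjoint operators $W$ such that $H_0+\alpha W\in\cS(U)$ for all $\alpha\in\R$.

{\em Step 1: $\cW$ is a real vector space.} Let $W_1,W_2\in\cW$, and let $H_0+V_n\to H_0+\alpha W_1$ with $V_n\in C_c^\infty(U)$. By (R2), the operators $H_0+\alpha W_2+V_n$ lie in $\cS(U)$ and converge to $H_0+\alpha(W_1+W_2)$. Thus $W_1+W_2\in\cW$. By (R3), $\cW$ is also closed under weak limits of sequences with $W_n=\one_KW_n\one_K$ for a fixed bounded set $K$.

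{\em Step 2: Concentric spheres.} Fix a nonzero function $0\le\varrho\in C_c^\infty(1,2)$. Let $\phi\in C_c^\infty(U)$ be real, and let $\ell>0$ be such that the closed $4\ell$-neighborhood of $\supp\phi$ lies in $U$. Write $\tau_{c,r}f=f(c+r\,\cdot\,)$. We claim that the bounded operator $W_c$ given by
\[
(W_cf,f)=\int\varrho(r)\,\big(B\tau_{c,\ell r}(\phi f),\tau_{c,\ell r}(\phi f)\big)\,dr
\]
lies in $\cW$ for every $c\in\R^d$. We may assume that $|\phi|\le1$ and $W_c\ne0$. Then the closed ball of radius $2\ell$ about $c$ is contained in $U$.

Fix $\alpha\in\R$ and a large $n$. For $j=1,\dots,n$ put
\[
r_j=\ell(1+j/n),\qquad t_j=\alpha n^{-1}r_j^{2-d}\varrho(1+j/n),\qquad\phi_j=\tau_{c,r_j}\phi.
\]
Let $B_j'$ be the operator provided by Proposition~\ref{prop:sphere} for $t_j$ and $\phi_j$, and set $\gw_j=r_j^{d-2}\tau_{c,r_j}^*B_j'\tau_{c,r_j}$. By translation and scaling, $H_0+\gw_j$ lies in $\cS(U_j)$ for every neighborhood $U_j$ of the sphere $|x-c|=r_j$. Applying Lemma~\ref{lem:glue} to disjoint closed annuli around these spheres, we get $H_0+\sum_j\gw_j\in\cS(U)$.

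As a form on $W^{1,2}$, the sum $\sum_j\gw_j$ differs by $O(n^{-1/3})$ from a Riemann sum for $\alpha W_c$. The Riemann sums converge in the norm of forms on $W^{1,2}$. The claim now follows from (R3).

{\em Step 3: Averaging.} Proposition~\ref{prop:sphere} remains true if $B$ is conjugated by an orthogonal transformation of $\R^d$. By Step 1, we may average over these transformations and then integrate over $c$. Denote the average of $B$ by $\overline B$, and let $e_\xi(\omega)=e^{\I\xi\cdot\omega}$. By the Plancherel theorem for $L^2(\Sp)$-valued functions of $c$, the result is
\be\label{eq:mult}
\phi\,p(-\I\ell\nabla)\,\phi\in\cW,\qquad p(\xi)=\int\varrho(r)p_1(r\xi)\,dr,\qquad p_1(\xi)=(\overline Be_\xi,e_\xi).
\ee
The function $p$ is real, radial and bounded. By Schur's lemma $\overline B=\sum_m\beta_m\Pi_m$, and \eqref{eq:B} gives $\beta_0>0$ and $\beta_1=0$. The mean of $e_\xi$ is $1-|\xi|^2/(2d)+O(|\xi|^4)$, and $\sum_{m\ge2}\|\Pi_me_\xi\|^2=O(|\xi|^4)$. Thus
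\[
p_1(\xi)=\beta_0|\Sp|\,\big(1-|\xi|^2/d\big)+O(|\xi|^4),
\]
so that $p$ is not constant.

Let $b$ and $b_1$ be the convolution kernels of the multipliers $p$ and $p_1$. They are real radial distributions, and $b=\int\varrho(r)r^{-d}b_1(\,\cdot\,/r)\,dr$. Away from the origin this is a convolution with a test function in the variable $\log|x|$. Hence $b$ is smooth on $\R^d\setminus\{0\}$. It does not vanish identically there, since otherwise $p$ would be a bounded polynomial. Fix $r_0>0$ such that $b(x)\ne0$ for $|x|=r_0$.

{\em Step 4: Small balls.} Call a bounded open set $O\subseteq U$ {\em good} if $f\otimes f\in\cW$ for all real $f\in L^2(O)$. We show that every sufficiently small ball $O$ about a given point of $U$ is good.

Let $x_0\ne y_0$ be points of $O$ and put $\ell=|x_0-y_0|/r_0$. If $O$ is small, this value of $\ell$ is admissible in Step 2 for all $\phi\in C_c^\infty(O)$. Let $\phi$ and $\psi$ be real test functions supported in small disjoint neighborhoods of $x_0$ and $y_0$. Polarization of \eqref{eq:mult} shows that $\cW$ contains the operator with kernel
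\[
b\big((x-y)/\ell\big)\big(\phi(x)\psi(y)+\psi(x)\phi(y)\big).
\]
The first factor is smooth and nonzero near $(x_0,y_0)$. So a real symmetric kernel in $L^2(O\times O)$ which is orthogonal to all these kernels vanishes near $(x_0,y_0)$. Since $x_0\neq y_0$ were arbitrary, the kernels obtained in this way span a dense subspace of the real symmetric kernels in $L^2(O\times O)$. By Step 1, $O$ is good.

{\em Step 5: If two good sets $O_1$, $O_2$ intersect, their union is good.} Let $f=f_1+f_2$ with real $f_j\in L^2(O_j)$. Take a real nonzero $\chi\in C_c^\infty(O_1\cap O_2)$, and put $g_n=n^2\chi(x)\cos(nx_1)$ and $h_n=f+g_n$. Polarization in $O_1$ and in $O_2$ gives
\[
f\otimes f-h_n\otimes h_n=-g_n\otimes g_n-\sum_{j=1}^2(f_j\otimes g_n+g_n\otimes f_j)\in\cW .
\]
For $\alpha\ne0$ let $A=H_0+\alpha f\otimes f$. Then $A_n=A-\alpha h_n\otimes h_n$ lies in $\cS(U)$.

Choose $E<\inf\sigma(A)$ and set $G=R_A(E)$. The quantities $\|Gh\|$ and $(Gh,h)^{1/2}$ are equivalent to the norms of $h$ in $W^{-2,2}$ and $W^{-1,2}$, respectively. Therefore $\|Gh_n\|$ is bounded, while $(Gh_n,h_n)\to\infty$. The rank one resolvent formula gives
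\[
\|R_{A_n}(E)-G\|=\frac{\|Gh_n\|^2}{|(Gh_n,h_n)-\alpha^{-1}|}\to0 .
\]
Thus $A\in\cS(U)$, and $O_1\cup O_2$ is good.

Since $U$ is connected, every compact subset of $U$ is covered by a connected union of finitely many good balls. This union is good by Step 5. The operator $W$ in the theorem is a real linear combination of operators $f\otimes f$ with real $f\in C_c^\infty(U)$. Hence $W\in\cW$.
\end{proof}

\section{The closure of the set of Schr\"odinger operators}\label{sec:closure}

\subsection{Compactly supported potentials}

The passage from separable potentials to general self-adjoint extensions is a familiar use of Krein's formula; cf.\ \cite{ak}, \cite{seba}.

\begin{theorem}\label{th:ext}
Let $d\ge2$, let $\Sig\subseteq\R^d$ be closed, and let $U\supseteq\Sig$ be open and connected. Let $H$ be a real self-adjoint extension of $-\Delta$ defined on $C_c^\infty(\Sig^c)$. Then $H$ is a strong resolvent limit of operators $H_0+V_n$ with $V_n\in C_c^\infty(U)$. If $R_H(\I)-R_0(\I)$ is compact, then $H\in\cS(U)$.
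\end{theorem}

\begin{proof}
Choose $E<0$ which is not an eigenvalue of $H$. Put $G^0=R_0(E)$ and $T=(H-E)^{-1}-G^0$. The operator $T$ is real and self-adjoint, but possibly unbounded. If $R_H(\I)-R_0(\I)$ is compact, then $E$ is a regular point and $T$ is compact.

Let $\cL=G^0C_c^\infty(U)$. If $g\perp\cL$, then $G^0g$ vanishes on $U$. It is therefore a $W^{2,2}$-limit of functions in $C_c^\infty(\Sig^c)$, and $(H-E)G^0g=g$. So $T$ vanishes on $\cL^\perp$.

Choose real orthogonal projections $P_n$ of finite rank, with ranges in $\cL$, which increase to the projection onto $\overline\cL$. If $T$ is compact, then $P_nTP_n\to T$ in norm. In general, put $T_m=T\one_{[-m,m]}(T)$. Then $T_m\to T$ pointwise on $\dom T$, and $P_nT_mP_n\to T_m$ strongly. By (R1), $R_H(\I)$ lies in the strong closure of the set of operators
\[
\varphi_E(G^0+G^0FG^0),
\]
where $F$ is real, self-adjoint, of finite rank, and $\ran F\subset C_c^\infty(U)$. In the compact case it lies in the norm closure.

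After multiplying $F$ by a real number close to $1$, we may assume that $1+G^0F$ is invertible. The operator $W=-F(1+G^0F)^{-1}=-(1+FG^0)^{-1}F$ satisfies the assumptions of Theorem~\ref{th:sep}, and
\[
(H_0+W-E)(G^0+G^0FG^0)=1+FG^0+W(1+G^0F)G^0=1.
\]
Thus $\varphi_E(G^0+G^0FG^0)=R_{H_0+W}(\I)$ with $H_0+W\in\cS(U)$. Both claims follow, since the strong topology is metrizable on bounded sets.
\end{proof}

Taking $\Sig=U=\R^d$ gives the sufficiency part of the next statement. The necessity part is obvious.

\begin{corollary}\label{cor:global}
Let $H$ be a self-adjoint operator in $L^2(\R^d)$, $d\ge2$.
\begin{itemize}
\item[(i)] $H$ is a strong resolvent limit of operators $H_0+V_n$ with $V_n\in C_c^\infty(\R^d)$ if and only if it is real. In this case $e^{-\I t(H_0+V_n)}\to e^{-\I tH}$ strongly for all $t\in\R$.
\item[(ii)] $H\in\cS(\R^d)$ if and only if $H$ is real and $R_H(\I)-R_0(\I)$ is compact.
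\end{itemize}
\end{corollary}

\subsection{Potentials concentrating on a closed set}

From now on, an operator which is essentially self-adjoint on $C_c^\infty(\R^d)$ is identified with its closure.

\begin{theorem}\label{th:zero}
Let $d\ge1$ and $q\in L^\infty_\loc(\R^d)$. Let $\Sig$ be the union of a locally finite family of disjoint compact sets, and assume that $\Sig$ is nowhere dense if $d=1$. For a proper self-adjoint operator $H$ in $L^2(\R^d)$, the following are equivalent:
\begin{itemize}
\item[(i)] For every open set $U\supset\Sig$ there are $V_n\in C^\infty(\R^d)$ with $\supp V_n\subset U$ such that the operators $-\Delta+q+V_n$ are essentially self-adjoint and converge to $H$ in the norm resolvent sense.
\item[(ii)] $H$ is real, locally compact, and has a local interaction on $\Sig$ with background $q$.
\end{itemize}
If $\Sig$ is compact and $q=0$, then properness need not be assumed.
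\end{theorem}

\begin{proof}
Assume (i). The operators $H_n=-\Delta+q+V_n$ are real. They are locally compact because their domains lie in $W^{2,2}_\loc(\R^d)$. Both properties pass to $H$.

Given $\phi\in C_c^\infty(\Sig^c)$ and $\chi\in\cX(\Sig)$, choose $U$ with $\overline U$ disjoint from $\supp\phi$ and $\supp\nabla\chi$. The identity $R_{H_n}(\I)(-\Delta+q-\I)\phi=\phi$ passes to the limit and gives (L1). For $f\in\dom H$ put $f_n=R_{H_n}(\I)(H-\I)f$. Then $f_n\to f$ and $H_nf_n\to Hf$. By \eqref{eq:cacc},
\[
H_n(\chi f_n)=\chi H_nf_n-[\Delta,\chi]f_n\to\chi Hf-[\Delta,\chi]f.
\]
Together with $\chi f_n\to\chi f$ and the convergence of the resolvents, this gives (L2). Properness was not used here, so the last claim of the theorem follows from Lemma~\ref{lem:compact}.

Assume (ii). Enclose the given compact sets in disjoint bounded open subsets of $U$ which form a locally finite family. Each of the compact sets meets only finitely many components of its neighborhood. Shrinking these components, we obtain connected open sets $U_j$ which cover $\Sig$ and whose closures $K_j\subset U$ are compact, disjoint and locally finite.

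The sets $\Sig_j=\Sig\cap U_j$ are pieces of $\Sig$. The operator $H$ also has a local interaction on $\bigcup_jK_j$. By \eqref{eq:HK}, $H^{K_j}\subseteq H^{\Sig_j}$, so these self-adjoint operators coincide. By Lemmas~\ref{lem:loc} and \ref{lem:compact}, $H^{\Sig_j}$ satisfies the assumptions of Theorem~\ref{th:ext} if $d\ge2$, and those of Corollary~\ref{cor:line} if $d=1$. Hence $H^{K_j}\in\cS(U_j)$, and Lemma~\ref{lem:glue} gives (i).
\end{proof}

\begin{remark}
If $\Sig$ is compact and connected and $q=0$, then (L2) follows from (L1), by the argument in Lemma~\ref{lem:compact}. For $d\ge2$, the boundary conditions may then be completely nonlocal along $\Sig$. For an unbounded connected set $\Sig$ and a noncompact resolvent difference, we obtain approximation by potentials concentrating on $\Sig$ only in the strong resolvent sense (Theorem~\ref{th:ext}).
\end{remark}

\subsection{Arbitrary smooth potentials}

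\begin{theorem}\label{th:all}
Let $d\ge2$. A self-adjoint operator $H$ in $L^2(\R^d)$ is a norm resolvent limit of essentially self-adjoint operators $-\Delta+V_n$ with $V_n\in C^\infty(\R^d)$ if and only if it is real and locally compact.
\end{theorem}

\begin{proof}
Necessity was shown in the previous proof. For the converse, fix a large $\Lambda>0$. The operator $T=(H-\Lambda)\one_{[-\Lambda,\Lambda]}(H)$ is bounded and real, and $\one_OT$ is compact for every bounded open set $O$. By the spectral theorem, $\dist(H,\Lambda+T)\le2/\Lambda$.

{\em Step 1: Reduction to a block tridiagonal operator.} Choose radii $r_j\uparrow\infty$, $j\ge1$, such that
\[
\|\one_{\{|x|<r_j\}}T\one_{\{|x|>r_{j+1}\}}\|\le2^{-j}/\Lambda .
\]
Let $\Omega_1=\{|x|<r_1\}$ and $\Omega_j=\{r_{j-1}<|x|<r_j\}$ for $j\ge2$. Choose real orthogonal projections $P_j$ of finite rank with $\ran P_j\subset C_c^\infty(\Omega_j)$ and $\|(\one_{\Omega_j}-P_j)T\|\le2^{-j}/\Lambda$. Then
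\[
T'=\sum_{|j-k|\le1}P_jTP_k
\]
satisfies $\|T-T'\|\le8/\Lambda$. Let $L_j$ be the Dirichlet Laplacian on $\Omega_j$, and put
\[
H'=\Lambda+T'+\bigoplus\nolimits_j(1-P_j)L_j(1-P_j).
\]
The projection $\sum_jP_j$ reduces both $H'$ and $\Lambda+T'$. These operators coincide on its range, and both are at least $\Lambda$ on its kernel. Hence $\dist(H,H')\le12/\Lambda$, and it suffices to approximate $H'$.

{\em Step 2: Two applications of Theorem~\ref{th:zero}.} Let $C_j\subset\Omega_j$ be a closed annulus about the origin (a ball if $j=1$) which contains the supports of all functions in $\ran P_j$. Then $(1-P_j)L_j(1-P_j)$ differs from $L_j$ by a self-adjoint finite rank operator in $L^2(C_j)$. Let $\Sig_j$ be the smallest closed annulus or ball about the origin containing $C_j\cup C_{j+1}$. Define the bounded operator
\[
T''=\sum_{j\text{ even}}(P_jTP_{j+1}+P_{j+1}TP_j).
\]

The operator $H'-T''$ is an orthogonal sum, over odd $j$, of real operators with compact resolvent in $L^2(\Omega_j\cup\Omega_{j+1})$. So it is proper and locally compact. It has a local interaction, with background $\Lambda$, on the disjoint union of the sets $\Sig_j$ with $j$ odd and the spheres $\{|x|=r_j\}$ with $j$ even. Indeed, these sets are connected, so the functions $\chi$ in (L2) are constant on each of them and commute with the finite rank terms. By Theorem~\ref{th:zero}, there are essentially self-adjoint operators $A_n=-\Delta+q_n$ with smooth $q_n$ such that $A_n\to H'-T''$. By (R2), $A_n+T''\to H'$.

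Each operator $A_n+T''$ is real, proper and locally compact. It has a local interaction, with background $q_n$, on the disjoint union of the sets $\Sig_j$ with $j$ even. By Theorem~\ref{th:zero} again, it is a limit of essentially self-adjoint Schr\"odinger operators with smooth potentials. Hence so is $H'$.
\end{proof}

The theorem applies to every Fourier multiplier whose symbol is real, even, and tends to infinity in modulus. It also shows that eigenvalues and eigenfunctions can be prescribed at the same time.

\begin{corollary}
Let $d\ge2$, let $\phi_1,\dots,\phi_n\in L^2(\R^d)$ be real and orthonormal, and let $-\Lambda<\lambda_1<\dots<\lambda_n<\Lambda$. For every $\eps>0$ there is an essentially self-adjoint operator $-\Delta+V$ with smooth $V$ whose spectrum in $[-\Lambda,\Lambda]$ consists of exactly $n$ simple eigenvalues $\lambda_j'$, with normalized eigenfunctions $\phi_j'$ such that $|\lambda_j'-\lambda_j|+\|\phi_j'-\phi_j\|<\eps$.
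\end{corollary}

\begin{proof}
Complete the $\phi_j$ to a real orthonormal basis and put $\lambda_j=\Lambda+j$ for $j>n$. The operator $H=\sum_j\lambda_j\phi_j\otimes\phi_j$ is real and has compact resolvent. Apply Theorem~\ref{th:all} and the norm convergence of the spectral projections.
\end{proof}

\section{Approximation of $\delta'$-interactions}\label{sec:dp}

A closed nowhere dense subset of $\R$ has gaps arbitrarily far out in both directions. It is therefore a locally finite union of disjoint compact sets. So Theorem~\ref{th:zero} applies to Examples~\ref{ex:cantor} and \ref{ex:surface}.

\begin{corollary}\label{cor:dp}
Let $H$ be one of the following operators:
\begin{itemize}
\item[(i)] the self-adjoint Hamiltonian of Example~\ref{ex:cantor}, where $\Sig=\supp d\nu$ is nowhere dense, for instance a null set;
\item[(ii)] the Hamiltonian with a $\delta'$-interaction on a hypersurface $\Sig$ from Example~\ref{ex:surface}, with $q=0$.
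\end{itemize}
Then $H$ is a norm resolvent limit of operators $-\Delta+q+V_n$, where the $V_n$ are smooth and supported in any prescribed neighborhood of $\Sig$.
\end{corollary}

\begin{remark}
For a single point, (i) goes back to \cite{cs}, \cite{an}, \cite{enz}. For a finite measure on a bounded interval, an approximation by finitely many $\delta'$-point interactions is given in \cite[Corollary~6.2]{ekmt}. If $q=0$ and $d\nu$ has compact support, then \eqref{eq:green} and Theorem~\ref{th:line} show that $\Sig$ need not be nowhere dense.
\end{remark}

By \cite[Theorem~5.1]{ekmt}, the Hamiltonian \eqref{eq:tau} with $q=0$ is nonnegative exactly when $d\nu\ge0$. The same condition decides whether the approximation can be made uniformly semibounded.

\begin{theorem}\label{th:stable}
Let $H$ be the Hamiltonian of Example~\ref{ex:cantor}, where $q=0$ and $d\nu$ has compact support. There are $V_n\in C_c^\infty(\R)$ such that $H_0+V_n\to H$ and $\inf_n\inf\sigma(H_0+V_n)>-\infty$ if and only if $d\nu\ge0$. In this case one can take
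\be\label{eq:explicit}
V_n=\frac{h_n''}{h_n},\qquad h_n=(1+\rho_n*d\nu)^{-1/2},
\ee
where $\rho_n$ is a standard even mollifier.
\end{theorem}

\begin{proof}
Fix a bounded interval $(a,b)\supset\supp d\nu$, and suppose first that $d\nu\ge0$. Formula \eqref{eq:explicit} is the classical ground state transformation. In particular, $H_0+V_n\ge0$ because $h_n$ is a positive solution.

The function $P_n=\rho_n*P$ satisfies $P_n'=h_n^{-2}$, and for large $n$ it agrees with $P$ near $a$ and $b$. Hence the Dirichlet realization of $-d^2/dx^2+V_n$ on $(a,b)$ has the inverse $G_{u_n,v_n}$, where
\[
u_n=h_n\big(P_n-P(a)\big),\qquad v_n=h_n\,\frac{P(b)-P_n}{P(b)-P(a)}.
\]
The same formulas with $1$ and $P$ in place of $h_n$ and $P_n$ give the inverse of the Dirichlet realization of \eqref{eq:tau}. Since $d\nu$ is singular, $h_n\to1$ almost everywhere. Also $P_n\to P$ almost everywhere, and both sequences are uniformly bounded on $(a,b)$. So the inverses converge in the Hilbert--Schmidt norm. Lemma~\ref{lem:loc} removes the Dirichlet conditions, as in the proof of Proposition~\ref{prop:sphere}, and gives $H_0+V_n\to H$.

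Conversely, suppose that a uniformly semibounded approximation exists. For large $\kappa$, the operator $R_H(-\kappa^2)$ is a norm limit of positivity preserving operators. Hence its kernel \eqref{eq:green} is nonnegative. Normalize $u(x)=e^{\kappa x}$ for $x\le a$. On $(b,\infty)$ the solution $v$ is a nonzero multiple of $e^{-\kappa x}$. It follows that this multiple is positive and that $u\ge0$.

Since $(u^{[1]})'=\kappa^2u$, the quasi-derivative $u^{[1]}$ is positive. The function $m=u/u^{[1]}\ge0$ satisfies
\[
dm=dP-\kappa^2m^2\,dx,\qquad m(a)=1/\kappa .
\]
Thus $P-m$ is nondecreasing, and
\[
\kappa^2\int_a^bm^2\,dx\le P(b)-P(a)+1/\kappa .
\]
Letting $\kappa\to\infty$, we see that $m\to0$ in $L^2(a,b)$. Hence $P$ is nondecreasing on $(a,b)$. As $d\nu$ is singular, this means that $d\nu\ge0$.
\end{proof}

\end{document}
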